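\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newcommand{\ev}[1]{\left\langle #1\right\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\Prob}{\mathbb P}

\begin{document}

\title{\Large\bf Suppression of pinched geometries in $\mathbf 2$D Lorentzian quantum Regge calculus: uniform bounds and exact thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that pinched geometries are suppressed in two-dimensional Lorentzian quantum Regge calculus, and we determine for which local measures this holds. With a factor $\xi^\alpha d\xi$ for each squared edge length and $A^\beta$ for each triangle area, the path integral on a foliated torus with long slices converges exactly when $-1<\alpha<1$ and $\beta>-\frac32(\alpha+1)$. For $\alpha\ge1$, pinched geometries make it diverge. In the whole convergent region, and for a class of triangulations that includes the periodic ones, every moment of the time-like edge length is bounded uniformly as the lattice grows. The squared length has an exponential tail whose rate is half the cosmological constant, whatever the measure and triangulation. At finite size, sufficiently high moments always diverge, and we find the exact threshold for a large range of measures.
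\end{abstract}

\section{Introduction}

Regge calculus describes a spacetime by the edge lengths of a triangulation \cite{Regge}. Quantum Regge calculus (QRC) integrates over these lengths at fixed connectivity. No cutoff is placed on them, so the existence of an effective lattice spacing is a dynamical question. In the $2$D Euclidean model, spikes make high moments of the edge length infinite even at fixed total area \cite{ANRS}. The Lorentzian model of Tate and Visser has no spikes \cite{TV,Jia}.\footnote{For spikes and spines in three and four Lorentzian dimensions, see Refs.~\cite{B3,B4}.} It does have pinched geometries, in which a whole time step becomes arbitrarily long while the adjacent spatial slices shrink.

Ito, Kadoh and Sato studied these configurations with the tensor renormalization group. In Ref.~\cite{IKS22} they found numerically that the second moment of the time-like edge length $\tau$ is finite on a large regular lattice, and showed analytically that the partition function diverges for two triangles. In Ref.~\cite{IKS25} they extended the numerical evidence to moments up to $\tau^{10}$, for two one-parameter families of measures and two triangulations. They proposed that pinched geometries are suppressed universally for infinitely many triangles. To our knowledge this is the strongest evidence so far, and no bound uniform in the volume has been proved.

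In this article we prove the suppression and find its range of validity. Let $N$ be the number of triangles, $T$ the number of slices, and $L$ the spatial size of the lattice. Let $\alpha,\beta$ be the exponents of the measure, and set the cosmological constant to one.
\begin{itemize}
\item The model exists on large lattices exactly for $-1<\alpha<1$, $\beta>-\frac32(\alpha+1)$ (Theorem~\ref{thm:domain}). The condition $\frac32(\alpha+1)+\beta>0$ imposed in Ref.~\cite{IKS25} is therefore not sufficient.
\item In this whole region, for periodic and more general triangulations, and at fixed total area $\cA$,
\[
c\,m\,\frac{\cA}{N}\le\ev{\tau^{2m}}_{\cA}^{1/m}\le C\,m\,\frac{\cA}{N}\qquad(1\le m\le cL),
\]
with constants independent of $L$, $T$ and $m$. As $L\to\infty$, the probability that $\tau^2\ge R$ is $e^{-R/2+o(R)}$ (Theorem~\ref{thm:main}). For $T\sim L$, typical geometries have spatial and temporal extents of order $\sqrt{\cA}$.
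\item At finite size the moments have a sharp threshold (Theorem~\ref{thm:threshold}). For the uniform measure on the regular lattice of Ref.~\cite{IKS25}, $\ev{\tau^{n}}_{\cA}$ is finite exactly for $n<4094$.
\end{itemize}

Two earlier ideas are used. Our proof of divergence follows the power counting of Ambj\o rn, Nielsen, Rolf and Savvidy \cite{ANRS}. The uniform bound follows the strategy of Ruelle's superstability estimates \cite{R70,R76,LP} (see Ref.~\cite{PV} for recent work on general graphs): a region is enlarged until its boundary costs little compared with its interior. Those estimates do not apply directly here, because the confinement of $\tau^2$ is only logarithmic, while the coupling of neighbouring time-like edges is linear in $\tau^2$. We prove the version we need from the beginning.

In Sec.~\ref{sec:model} we define the model and derive three local estimates. Sec.~\ref{sec:results} contains the theorems and their proofs, and Sec.~\ref{sec:disc} discusses what remains open.

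\section{$\mathbf 2$D Lorentzian QRC and local estimates}\label{sec:model}

\subsection{$\mathbf 2$D Lorentzian QRC}

A \emph{foliated triangulation} of the torus has $T\ge2$ slices. Slice $t\in\mathbb Z_T$ is a loop of $L_t$ space-like edges. Strip $t$ lies between slices $t$ and $t+1$. It is a cyclic sequence of $n_t=L_t+L_{t+1}$ triangles, separated by $n_t$ time-like edges. The upward and downward triangles may come in any order, and the torus may be twisted. A \emph{run} is a set of consecutive triangles of a strip. A set of triangles is \emph{connected} if it is connected through shared edges.

Each edge $e$ carries a squared length $\xi_e\in(0,\infty)$. A triangle with time-like edges $x=\tau_1^2$, $y=\tau_2^2$ and space-like edge $z=\sigma^2$ has area
\begin{equation}\label{area}
A=\tfrac14\sqrt{(x-y)^2+2z(x+y)+z^2}\,,
\end{equation}
so that
\begin{equation}\label{areab}
\max\left\{|x-y|,\ z,\ \sqrt{2z(x+y)}\right\}\le4A\le x+y+z\,.
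\end{equation}
We use the analytically continued partition function of Refs.~\cite{TV,IKS22,IKS25}, with no regulator. The cosmological constant is scaled to one:
\begin{equation}\label{Z}
Z=\int\prod_e\xi_e^\alpha\,d\xi_e\prod_sA_s^\beta e^{-A_s}=\int\prod_e\frac{d\xi_e}{\xi_e}\prod_sw_s\,,\qquad w=(xyz)^aA^\beta e^{-A}.
\end{equation}
Here and below
\[
a=\tfrac12(\alpha+1)\,,\qquad b=3a+\beta\,,\qquad\theta=bN\,.
\]
As in Ref.~\cite{IKS25}, the $\alpha$-measure has $\beta=0$ and the $\beta$-measure has $\alpha=0$. We allow both exponents to vary. When $Z<\infty$, we write $\Prob$ and $\ev{\cdot}$ for probability and expectation.

Let $\Omega=\sum_sA_s$. By homogeneity, $\Omega$ has density $\Omega^{\theta-1}e^{-\Omega}/\Gamma(\theta)$ and is independent of the ratios $\xi_e/\Omega$. The ensemble with fixed total area $\cA$ is the law of the variables $\cA\,\xi_e/\Omega$. This gives the known relation \cite{IKS22}
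\begin{equation}\label{fixed}
\ev{\tau^{2m}}_{\cA}=\cA^m\frac{\Gamma(\theta)}{\Gamma(\theta+m)}\ev{\tau^{2m}}\,.
\end{equation}
The Lorentzian phase $e^{i\Omega}$ is constant at fixed area, so $\ev{\cdot}_{\cA}$ does not depend on the analytic continuation.

Bounds that are uniform in the volume will need a mild regularity condition. We call a foliated triangulation \emph{$(D,L)$-uniform} if each strip can be divided into $L$ runs, called cells and labelled cyclically by $j\in\mathbb Z_L$, such that:
\begin{itemize}
\item[(U1)] each cell has at most $D$ triangles, including an upward one and a downward one;
\item[(U2)] for each slice $t$ there is a shift $j_t$ such that cell $j$ of strip $t-1$ is glued across this slice only to cells $j+j_t+i$, $|i|\le D$, of strip $t$.
\end{itemize}
Then $L\le L_t\le n_t\le DL$, and every vertex lies in at most $4D$ triangles.

A triangulation with $L$ spatial periods and at most $D$ triangles per period in each strip is $(D,L)$-uniform. Indeed, take the periods as cells; each is then glued to at most two consecutive cells of the next strip. No periodicity in time is required.

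\subsection{Pinched geometry}

Choose a nonempty set $I$ of strips. Give their time-like edges squared lengths of order $R\gg1$, with differences of order one within each strip. Give the space-like edges on the bordering slices squared lengths of order $1/R$. By Eq.~\eqref{area}, all areas stay bounded. The measure of these pinched configurations scales as $R^{-\kappa(I)}$, where
\begin{equation}\label{kappa}
\kappa(I)=(\alpha+1)\sum_{t\in\bar I}L_t-\sum_{t\in I}(\alpha n_t+1)
\end{equation}
and $\bar I$ is the set of slices that border a strip of $I$. This counting is made precise in Theorem~\ref{thm:threshold}. If $I$ contains every strip, then
\begin{equation}\label{kall}
\kappa(I)=\tfrac12(1-\alpha)N-T\,,
\end{equation}
which singles out $\alpha=1$. We therefore define
\[
\cD=\left\{(\alpha,\beta):-1<\alpha<1,\ \beta>-\tfrac32(\alpha+1)\right\}=\{0<a<1,\ b>0\}\,.
\]

\subsection{Local estimates}

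In this subsection we fix $(\alpha,\beta)\in\cD$ and $0<\epsilon<\frac14$. Constants depend only on these numbers. Put
\[
\gamma=\tfrac14\min\{a,1-a,b\}\,,\qquad\rho=a+3\gamma<1\,,\qquad\psi(\xi)=\xi+|\log\xi|\ge1\,.
\]
For a triangle, put
\begin{equation}\label{V}
q(x,y)=\frac{|x-y|}{x+y}\,,\qquad U=|\log x|+|\log y|+|\log z|\,,\qquad V=(1-\epsilon)A+\frac\gamma2U\,.
\end{equation}
The quantity $V\ge0$ is large if the area is large, or if an edge is very long or very short. For a set $S$ of triangles we write $V(S)=\sum_{s\in S}V_s$.

The first lemma shows that the flat direction of the action costs only an integrable singularity in $q$.

\begin{lemma}\label{lem:tri}
For all $x,y,z>0$,
\[
e^{-C(\psi(x)+\psi(y)+\psi(z))}\le w\le C\,q^{-\rho}\,e^{-V-\gamma U/2}\,.
\]
\end{lemma}

\begin{proof}
The lower bound follows from $z\le4A\le x+y+z$ and $\psi\ge1$.

For the upper bound, let $\hat x=x/4A$, define $\hat y,\hat z$ similarly, and put $P=\hat x\hat y\hat z$. By Eq.~\eqref{areab}, we have $\hat x+\hat y\le1/q$, $\hat z\le1$ and $\hat y\hat z\le1$. Hence $P\le1/q$. Moreover $|\log\hat x|\le2\log(1/q)-\log\hat x$, the same holds for $\hat y$, and $|\log\hat z|=-\log\hat z$. Therefore $e^U\le q^{-4}P^{-1}e^{3|\log4A|}$, and
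\[
w\,e^{\gamma U}\le4^{3a}A^be^{3\gamma|\log4A|}e^{-A}\,q^{-4\gamma}P^{a-\gamma}\le Ce^{-(1-\epsilon)A}q^{-a-3\gamma}\,.
\]
The last step uses $\gamma<a$ and $3\gamma<b$.
\end{proof}

We shall twice use the following inequality for positive numbers $h_1,\dots,h_n$:
\begin{equation}\label{drop}
\prod_{i=1}^nh_i\le\sum_{j=1}^n\prod_{i\ne j}h_i^{n/(n-1)}\,.
\end{equation}
It holds because the smallest $h_j$ is at most the geometric mean of the others. Fix an integer $n_0\ge3$ with $\rho':=\rho n_0/(n_0-1)<1$.

\begin{lemma}\label{lem:chain}
For $n\ge n_0$ and all $x_0,x_n>0$,
\[
\int\prod_{i=1}^nq(x_{i-1},x_i)^{-\rho}\prod_{i=1}^{n-1}e^{-\gamma|\log x_i|}\frac{dx_i}{x_i}\le C^n\,.
\]
\end{lemma}

\begin{proof}
Since $q(e^u,e^v)=\tanh(|u-v|/2)$ and $\rho'<1$, the number
\[
J=\sup_u\int q(e^u,e^v)^{-\rho'}e^{-\gamma|v|}dv
\]
is finite. By Eq.~\eqref{drop} and $q\le1$, we may delete one link and replace $\rho$ by $\rho'$ on the others, at the price of a sum over the deleted link. The chain then falls into two pieces. Integrating each piece from its free end gives the bound $nJ^{n-1}$.
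\end{proof}

Call a set $\Lambda$ of triangles \emph{admissible} if each of its maximal runs, whole strips included, has at least $n_0$ triangles. An edge is \emph{interior} if both of its triangles lie in $\Lambda$, and a \emph{boundary edge} if exactly one does. Let $\Psi(\Lambda)$ be the sum of $\psi(\xi_e)$ over the boundary edges.

\begin{lemma}\label{lem:region}
If all $n_t\ge n_0$, then $Z<\infty$. Moreover, there is $C_1>0$ such that every admissible $\Lambda$ satisfies
\[
\ev{e^{V(\Lambda)-C_1\Psi(\Lambda)}}\le e^{C_1|\Lambda|}\,.
\]
\end{lemma}

\begin{proof}
Fix all edges except the interior ones, and let
\[
Z_\Lambda[f]=\int f\prod_{s\in\Lambda}w_s\prod_{e\ \mathrm{interior}}\frac{d\xi_e}{\xi_e}\,.
\]
By Lemma~\ref{lem:tri}, $w_se^{V_s}\le Cq_s^{-\rho}e^{-\gamma U_s/2}$. In the product of these bounds each interior edge receives the factor $e^{-\gamma|\log\xi_e|}$, and the factors on boundary edges are at most one. Each interior space-like edge integrates to $2/\gamma$, and each run is bounded by Lemma~\ref{lem:chain}. For a whole strip we set $x_0=x_n$ in that lemma and integrate over $x_0$ last. Thus
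\[
Z_\Lambda[e^{V(\Lambda)}]\le C^{|\Lambda|}
\]
for all boundary values. Taking $\Lambda$ to be the whole torus gives $Z<\infty$.

Restricting the interior variables to $[1,2]$, the lower bound of Lemma~\ref{lem:tri} gives $Z_\Lambda[1]\ge e^{-C|\Lambda|-C\Psi(\Lambda)}$. The conditional expectation of $e^{V(\Lambda)}$ is $Z_\Lambda[e^{V(\Lambda)}]/Z_\Lambda[1]$, and $\Psi(\Lambda)$ depends only on the fixed edges. The claim follows.
\end{proof}

\section{Analytic Results}\label{sec:results}

\subsection{Convergence at finite size}

We first consider an arbitrary fixed foliated triangulation. Constants in this subsection may depend on it. We write $u_-=\max\{-u,0\}$.

\begin{theorem}\label{thm:threshold}
Let $e$ be a time-like edge of strip $t_0$, and let $m\ge0$. Let $Z_m$ be the integral \eqref{Z} with $\tau_e^{2m}$ inserted. If $Z_m<\infty$, then
\begin{equation}\label{crit}
\kappa(I)>0\ \text{ for all nonempty }I\,,\qquad\kappa(I)>m\ \text{ for all }I\ni t_0\,.
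\end{equation}
Conversely, \eqref{crit} implies $Z_m<\infty$, provided that
\begin{equation}\label{range}
\alpha_-+\frac{n_t}{n_t-1}\,\beta_-<1\qquad\text{for all }t\,.
\end{equation}
\end{theorem}

Condition \eqref{range} covers every $\alpha$-measure with $\alpha>-1$, and every $\beta$-measure with $\beta>-1+1/\min_tn_t$.

\begin{proof}
Denote the time-like variables of a strip, in cyclic order, by $x_1,\dots,x_n$. Put $d_i=x_i-x_{i-1}$, with $x_0=x_n$.

\emph{Necessity.} Fix $I$ and $R=4^j$ with $j\ge1$. Consider the following region.
\begin{itemize}
\item In the strips of $I$, take $x_1\in[R,2R]$, and $x_i\in[x_1,x_1+1]$ for $i>1$.
\item In the other strips, take $x_i\in[2i,2i+1]$.
\item On the slices of $\bar I$, take $z\in[1/R,2/R]$. On the other slices, take $z\in[1,2]$.
\end{itemize}
By Eq.~\eqref{area}, all areas lie in a compact subset of $(0,\infty)$ that does not depend on $R$. The region therefore contributes at least $cR^{m-\kappa(I)}$ to $Z_m$ if $t_0\in I$, and at least $cR^{-\kappa(I)}$ otherwise. The regions for different $j$ are disjoint, and summing over $j$ gives \eqref{crit}.

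\emph{Sufficiency.} Define integers $k_t\ge0$ by $2^{k_t}\le1+\max_ix_i<2^{k_t+1}$, with the maximum taken over strip $t$. For any triangle $(x,y,z)$ of this strip, Eq.~\eqref{areab} gives
\[
\max_ix_i\le x+4\Omega\,,\qquad z\le4\Omega\,,\qquad zx\le8\Omega^2\,.
\]
Hence $z\,2^{k_t}\le25(1+\Omega)^2$. We also have $A^\beta e^{-A}\le C|x-y|^{-\beta_-}e^{-A/2}$. With $\bar k_t=\max\{k_{t-1},k_t\}$, it follows that
\[
\prod_sA_s^\beta e^{-A_s}\le C\prod_s|d_s|^{-\beta_-}e^{-c|d_s|}\ \prod_t\prod_{z\in\text{slice }t}e^{-c\sqrt{z\,2^{\bar k_t}}}\,.
\]
At fixed $(k_t)$ the integral of this bound factorizes. Since $\alpha>-1$, each $z$ on slice $t$ gives $C2^{-(\alpha+1)\bar k_t}$.

We claim that a strip with $n_t=n$ and $k_t=k$ gives at most $C2^{(\alpha n+1)k}$. By Eq.~\eqref{drop},
\begin{equation}\label{dint}
\int_{\sum d_i=0}\prod_{i=1}^n|d_i|^{-\beta'}e^{-c|d_i|}<\infty\qquad\text{for }0\le\beta'<\frac{n-1}n\,.
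\end{equation}
Condition \eqref{range} provides conjugate exponents $p,p'$ with $p\alpha_-<1$ and $p'\beta_-<(n-1)/n$. H\"older's inequality and Eq.~\eqref{dint} then show that
\[
J_*=\int_{[0,1]^n}\prod_ix_i^\alpha|d_i|^{-\beta_-}dx_i<\infty\,.
\]
This settles $k=0$. Let $k\ge1$. Where $\min_ix_i\ge2^{k-2}$, we have $\prod_ix_i^\alpha\le C2^{\alpha nk}$. The variable $x_1$ ranges over an interval of length at most $2^{k+1}$, and the differences are integrated by Eq.~\eqref{dint}. This gives the claimed bound. Elsewhere $\sum_i|d_i|\ge2^{k-2}$, and by rescaling the contribution is at most
\[
e^{-c2^{k-2}}\,2^{(k+1)n(1+\alpha-\beta_-)}J_*\le C2^{(\alpha n+1)k}\,.
\]
The claim is proved.

Consequently $Z_m\le C\sum_{(k_t)}2^{E}$, where
\[
E=mk_{t_0}+\sum_t(\alpha n_t+1)k_t-(\alpha+1)\sum_tL_t\bar k_t=\sum_{j=1}^{\max_tk_t}\bigl(m\,\mathbf 1_{t_0\in I_j}-\kappa(I_j)\bigr)
\]
and $I_j=\{t:k_t\ge j\}$. There are finitely many sets $I$, so \eqref{crit} gives $E\le-c\max_tk_t$. The sum converges.
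\end{proof}

\begin{theorem}\label{thm:domain}
If $(\alpha,\beta)\in\cD$, then $Z<\infty$ on every foliated triangulation whose strips all have at least $n_0(\alpha,\beta)$ triangles. If $(\alpha,\beta)\notin\cD$, then $Z=\infty$ on every foliated triangulation.
\end{theorem}

\begin{proof}
The first statement is part of Lemma~\ref{lem:region}. For the second there are three cases.

If $\alpha\ge1$, the exponent \eqref{kall} is negative, and Theorem~\ref{thm:threshold} applies. If $\alpha\le-1$, take $x_i\in[2i,2i+1]$ in every strip and all $z\in(0,1)$. The areas stay in a compact subset of $(0,\infty)$, and $\int_0^1z^\alpha dz=\infty$. If $b\le0$, the region where all $\xi_e\in[2^{-j},2^{1-j})$ contributes at least $c2^{-jbN}$ for each $j\ge1$.
\end{proof}

\subsection{Bounds uniform in the volume}

Finiteness on each lattice does not exclude that the edge lengths grow with the volume. The next estimate does. From now on, constants may depend on $\alpha,\beta,\epsilon$ and $D$, but not on $L$, $T$ or the particular triangulation.

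\begin{proposition}
Let $(\alpha,\beta)\in\cD$. There are $K$ and $L_0$ such that, on every $(D,L)$-uniform triangulation with $L\ge L_0$, every connected set $S$ of triangles satisfies
\begin{equation}\label{stab}
\ev{e^{V(S)}}\le e^{K|S|}\,.
\end{equation}
\end{proposition}

The difficulty is the boundary term $\Psi$ in Lemma~\ref{lem:region}. A time-like boundary edge contributes $\tau^2$ to it, whereas $V$ controls only $\log\tau^2$. For each configuration we shall find a region whose boundary crosses few time-like edges, all of moderate length.

\begin{proof}
\emph{Step 1: blocks.} Let $\ell\ge n_0$ be an integer, to be chosen below, and let $L\ge\ell$. Group the cells of each strip into runs of between $\ell$ and $2\ell$ cells, called blocks. A block has between $\ell$ and $2D\ell$ triangles. Two blocks are adjacent if they share an edge. Let $d$ be the resulting graph distance.

Along a path of blocks, each step changes the cell label by at most $2\ell+D$, apart from the shifts in (U2). The accumulated shift depends only on the net number of slices crossed. A block within distance $r$ of a given one therefore meets one of $2r+1$ intervals, each of at most $2(r+1)(2\ell+D)+1$ cells. Hence there are at most $G(1+r)^2$ such blocks, where $G$ depends only on $D$ and \emph{not on $\ell$}.

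\emph{Step 2: constants.} By Eqs.~\eqref{areab} and \eqref{V}, the space-like edge of any triangle $s$ obeys $\psi(z)\le C_2V_s$, with $C_2=8+2/\gamma$. Define, in this order,
\begin{gather*}
M=C_1(C_2+2)+6D(C_1+3)\,,\qquad\eta=\frac M{M+1}\,,\\
G'=G\sum_{r\ge0}(1+r)^2\eta^r\,,\qquad h=\frac{2MG'}\gamma\,.
\end{gather*}
Now choose $\ell\ge\max\{n_0,e^h+h\}$, and put $L_0=\ell$.

For a nonempty set $\cB$ of blocks, let $\cB^+$ consist of $\cB$ and all adjacent blocks. Define the weighted volume
\[
\|\cB\|=\ell\sum_{B}\eta^{d(B,\cB)}\,,
\]
where the sum runs over all blocks. Directly from the definition and Step 1,
\begin{equation}\label{norm}
\ell\,\#\cB\le\|\cB\|\le G'\ell\,\#\cB\,,\qquad\|\cB^+\|\le\eta^{-1}\|\cB\|\,,\qquad\|\cB\cup\{B\}\|\le\|\cB\|+G'\ell\,.
\end{equation}

\emph{Step 3: choice of the region.} Let $\cB_0$ be the set of blocks that meet $S$. Given a configuration, choose $\cB$ to maximize
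\[
F(\cB)=V(\cB)-M\|\cB\|
\]
among connected sets of blocks containing $\cB_0$. Compare $\cB$ with $\cB_0$, with $\cB^+$, and with $\cB\cup\{B\}$. Using Eq.~\eqref{norm} and $M(\eta^{-1}-1)=1$, we obtain
\begin{align}
F(\cB)&\ge V(S)-MG'\ell\,|S|\,,\label{m1}\\
V(\cB^+\setminus\cB)&\le\|\cB\|\,,\label{m2}\\
V(B)&\le MG'\ell\qquad\text{for }B\in\cB^+\setminus\cB\,.\label{m3}
\end{align}
By Eq.~\eqref{m3}, each $B\in\cB^+\setminus\cB$ contains a triangle $s_B$ with $V_{s_B}\le MG'$. Its time-like edges satisfy $|\log\xi|\le h$, and hence $\psi(\xi)\le\ell$.

We build $\Lambda$ by starting from the triangles of $\cB$. Whenever a time-like edge separates $\cB$ from a block $B\notin\cB$, we add the triangles of $B$ between that edge and $s_B$, excluding $s_B$. There are at most $2\#\cB$ such edges. The set $\Lambda$ is connected and contains $S$. It is admissible, because each of its maximal runs contains a block. Also
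\[
|\Lambda|\le6D\ell\,\#\cB\le6D\|\cB\|\,.
\]

\emph{Step 4: the boundary.} The set $\Lambda$ has at most $2\#\cB$ time-like boundary edges, and each belongs to some $s_B$. They contribute at most $2\ell\,\#\cB\le2\|\cB\|$ to $\Psi(\Lambda)$.

Each space-like boundary edge belongs to a triangle of $\cB^+\setminus\cB$. This is the outer triangle if the inner one lies in $\cB$, and the inner triangle otherwise. A triangle has only one space-like edge, so by Eq.~\eqref{m2} these edges contribute at most $C_2\|\cB\|$.

By the choice of $M$,
\begin{equation}\label{Y}
Y(\Lambda):=V(\Lambda)-C_1\Psi(\Lambda)-(C_1+3)|\Lambda|\ \ge\ F(\cB)\,.
\end{equation}

\emph{Step 5: summation.} Fix $s_0\in S$, and put $K=MG'\ell$. Eqs.~\eqref{m1} and \eqref{Y} show that every configuration satisfies
\[
e^{V(S)}\le e^{K|S|}\sum_{\Lambda}e^{Y(\Lambda)}\,,
\]
where the sum is over all connected admissible sets containing $s_0$. For each fixed $\Lambda$, Lemma~\ref{lem:region} gives $\ev{e^{Y(\Lambda)}}\le e^{-3|\Lambda|}$. At most $9^k$ connected sets of $k$ triangles contain $s_0$, since each is traced by a walk of $2(k-1)$ steps in the trivalent dual graph. As $\sum_{k\ge1}(9e^{-3})^k<1$, Eq.~\eqref{stab} follows.
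\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $(\alpha,\beta)\in\cD$ and $0<\epsilon<\frac14$. There are $c,C>0$ such that the following holds for every time-like edge of every $(D,L)$-uniform triangulation with $L\ge L_0$. For all $R\ge C$,
\begin{equation}\label{tail}
e^{-(\frac12+2\epsilon)R}\le\Prob(\tau^2\ge R)\le e^{-(\frac12-2\epsilon)R}+\left(\frac CR\right)^{\gamma L}.
\end{equation}
For all $1\le m\le\gamma L/2$,
\begin{equation}\label{mom}
c\,m\,\frac{\cA}N\le\ev{\tau^{2m}}_{\cA}^{1/m}\le C\,m\,\frac{\cA}N\,.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Upper tail.} Let the edge $e$ lie in a strip of $n$ triangles, and put $k=\lfloor\epsilon R/2K\rfloor$. Call a time-like edge \emph{low} if its squared length is at most $\epsilon R$. Suppose that $\tau_e^2\ge R$, with $R$ large. We use two observations.
\begin{itemize}
\item A run from $e$ to a low edge has area at least $(1-\epsilon)R/4$, because $4A\ge|x-y|$.
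\item A triangle with no low edge has $V_s\ge\gamma\log(\epsilon R)$.
\end{itemize}

If $2k<n$, let $S$ consist of the $k$ triangles on each side of $e$. If both sides contain a low edge, then $V(S)\ge(1-\epsilon)^2R/2$. Otherwise $V(S)\ge\gamma k\log(\epsilon R)$, which exceeds $R/2$ for large $R$. In either case, Eq.~\eqref{stab} and Markov's inequality bound the probability by
\[
e^{2Kk-(1-\epsilon)^2R/2}\le e^{-(\frac12-2\epsilon)R}\,.
\]

If $2k\ge n$, let $S$ be the whole strip. If it contains a low edge, the two arcs joining that edge to $e$ give $V(S)\ge(1-\epsilon)^2R/2$, and the same bound applies. If not, then $V(S)\ge\gamma n\log(\epsilon R)$. This has probability at most $\bigl(e^K(\epsilon R)^{-\gamma}\bigr)^n$, which is at most $(C/R)^{\gamma L}$ for $R\ge C$.

\emph{Lower tail.} Apply Eq.~\eqref{stab} to the two triangles at $e$. With probability at least $\frac12$, their other edges lie in a fixed interval $[1/H,H]$. On this event, with $x=\tau_e^2$, both areas satisfy
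\[
\max\{1/H,\ x-H\}\le4A\le x+2H\,.
\]
The conditional density of $x$, given all other edges, is then within constant factors of $x^\alpha(1+x)^{2\beta}e^{-x/2}$. Integrating over $[R,R+1]$ gives the lower bound for large $R$.

\emph{Moments.} We integrate the upper bound in Eq.~\eqref{tail} against $mR^{m-1}dR$. For $1\le m\le\gamma L/2$ this gives
\[
\ev{\tau^{2m}}\le C^m\Bigl(1+\Gamma(m+1)+\frac m{\gamma L-m}\Bigr)\le(C'm)^m\,.
\]
The lower bound at $R=Cm$ gives $\ev{\tau^{2m}}\ge(cm)^m$. Since $1\le m\le\theta$, we have $\theta^m\le\Gamma(\theta+m)/\Gamma(\theta)\le(2\theta)^m$. Eq.~\eqref{mom} now follows from Eq.~\eqref{fixed} and $\theta=bN$.
\end{proof}

The same estimate controls the global shape of the universe.

\begin{corollary}
Let $(\alpha,\beta)\in\cD$. Take $(D,L)$-uniform triangulations with $L\to\infty$ and with $T/L$ bounded above and below by positive constants. There are $c,C>0$ such that, at fixed total area $\cA$, the following hold with probability tending to one:
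\begin{itemize}
\item[(i)] every edge satisfies $\xi_e\le C\cA\,(\log N)/N$;
\item[(ii)] every slice has proper length between $c\sqrt{\cA}$ and $C\sqrt{\cA}$;
\item[(iii)] every future-directed path of $T$ time-like edges has proper time between $c\sqrt{\cA}$ and $C\sqrt{\cA}$.
\end{itemize}
\end{corollary}

\begin{proof}
Since $\Omega/\theta\to1$ in probability, it suffices to work in the ensemble \eqref{Z} and then multiply squared lengths by $\cA/\Omega$. Note that $L$ and $T$ are both of order $\sqrt N$.

For (i), take a union bound. For time-like edges use Eq.~\eqref{tail}. For space-like edges use Eq.~\eqref{stab} and $z\le4A$.

By Eq.~\eqref{stab} and the count in Step 5, the event
\begin{equation}\label{good}
V(S)\le(K+3)|S|\quad\text{for all connected }S\text{ with }|S|\ge\min\{L,T\}
\end{equation}
fails with probability at most $N\sum_{k\ge\min\{L,T\}}(9e^{-3})^k$, which tends to zero. Assume \eqref{good} and (i).

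Applied to a strip, \eqref{good} gives $\sum(z+|\log z|)\le CL$ along a bordering slice. By Jensen's inequality, $\sum\sqrt z$ lies between $cL$ and $CL$. This proves (ii).

For (iii), let $S_0$ be the set of triangles that contain a vertex of the path. It is connected, and $T\le|S_0|\le4D(T+1)$. Thus $\sum_e|\log\tau_e|\le CT$, which gives $\sum_e\tau_e\ge cT$.

For the upper bound, let $\tau_0$ be a large constant. To each edge of the path with $\tau_e\ge\tau_0$, attach a run of $k_e=\lceil\tau_e\rceil$ triangles starting at $e$. By (i), the run fits in its strip. If a time-like edge of the run has squared length below $\tau_e^2/2$, the run has $V\ge(1-\epsilon)\tau_e^2/8$. Otherwise it has $V\ge\gamma k_e\log(\tau_e^2/2)$. For large $\tau_0$, both bounds are at least $(K+4)k_e$. The runs lie in different strips. Applying \eqref{good} to their union with $S_0$ gives
\[
(K+4)\sum_ek_e\le(K+3)\Bigl(|S_0|+\sum_ek_e\Bigr).
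\]
Hence $\sum_ek_e\le CT$, and $\sum_e\tau_e\le CT$.
\end{proof}

\subsection{Results for the regular and $\mathbf 8$-$\mathbf 4$ triangulations}

The two triangulations of Ref.~\cite{IKS25} are periodic. Theorem~\ref{thm:main} and the Corollary therefore apply to both, for all $\alpha$-measures with $-1<\alpha<1$ and all $\beta$-measures with $\beta>-\frac32$. By Theorem~\ref{thm:domain}, these ranges cannot be enlarged.

The finite-size threshold is explicit whenever all slices have the same number $L$ of edges, as in the regular triangulation. Put $\Delta=(1-\alpha)L-1$. A set $I$ of $k<T$ strips that form $r$ time intervals has
\[
\kappa(I)=k\Delta+r(1+\alpha)L\,,
\]
while the set of all strips has $\kappa=T\Delta$. In the range \eqref{range}, Theorem~\ref{thm:threshold} shows that $Z<\infty$ exactly when $\Delta>0$. In that case the smallest exponent among proper subsets comes from a single strip and equals $2L-1$. For $n\ge0$ we conclude that
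\begin{equation}\label{exact}
\ev{\tau^n}_{\cA}<\infty\quad\Longleftrightarrow\quad n<\min\{4L-2,\ 2T\Delta\}\,.
\end{equation}

The regular lattice of Ref.~\cite{IKS25} has $L=T=2^{10}$. Its threshold is $n=4094$ for the $\alpha$-measure with $-1<\alpha\le1-3/1024$, and for the $\beta$-measure with $\beta>-1+2^{-11}$. This is consistent with the finite values found there for $n\le10$.

\section{Discussions}\label{sec:disc}

We have shown that $2$D Lorentzian QRC generates an effective lattice spacing of order $\sqrt{\cA/N}$ for every measure in $\cD$, on all sufficiently large uniform triangulations. Outside $\cD$ the partition function is infinite. In particular, a finite answer obtained by quadrature at $\alpha\ge1$ reflects the truncation of the integrals.

On any fixed lattice the Lorentzian model resembles the Euclidean one, in that sufficiently high moments diverge. The difference lies in the threshold. A Euclidean spike involves the neighbourhood of one vertex, so the first divergent moment has bounded order when the vertex degrees are bounded \cite{ANRS}. A pinch involves an entire strip, and the threshold grows linearly with $L$. The power-law term in Eq.~\eqref{tail} is thus unavoidable, but it disappears as $L\to\infty$. What remains is an exponential tail with rate $\frac12$, or $\lambda/2$ when the cosmological constant $\lambda$ is restored. This rate depends on neither the measure nor the triangulation, which gives a precise form of the universality proposed in Ref.~\cite{IKS25}.

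Several questions remain open. Our bounds make the local edge-length distributions tight, so infinite-volume limits exist along subsequences, but we have not shown that the limit is unique. The bounds concern lengths and do not establish convergence to a smooth metric. Theorems~\ref{thm:threshold} and~\ref{thm:domain} hold for arbitrary foliated triangulations, whereas our proof of Theorem~\ref{thm:main} needs the growth bound of Step 1. Outside the range \eqref{range}, we have located the finite-size threshold only up to a constant factor.

It would also be interesting to know whether $\ev{\tau^2}$ diverges as $\alpha\uparrow1$ at infinite volume. The tensor network methods of Refs.~\cite{IKS22,IKS25} could address this, with Eqs.~\eqref{tail} and \eqref{exact} as checks on the truncation.

\begin{thebibliography}{99}
\bibitem{Regge} T.~Regge, ``General relativity without coordinates,'' Nuovo Cim.\ \textbf{19} (1961) 558.
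\bibitem{ANRS} J.~Ambj\o rn, J.~L.~Nielsen, J.~Rolf and G.~Savvidy, ``Spikes in quantum Regge calculus,'' Class.\ Quant.\ Grav.\ \textbf{14} (1997) 3225, arXiv:gr-qc/9704079.
\bibitem{TV} K.~Tate and M.~Visser, ``Fixed-topology Lorentzian triangulations: Quantum Regge calculus in the Lorentzian domain,'' JHEP \textbf{11} (2011) 072, arXiv:1108.4965.
\bibitem{Jia} D.~Jia, ``Time-space duality in 2D quantum gravity,'' arXiv:2109.09638.
\bibitem{B3} J.~Borissova, B.~Dittrich, D.~Qu and M.~Schiffer, ``Spikes and spines in 3D Lorentzian simplicial quantum gravity,'' arXiv:2406.19169.
\bibitem{B4} J.~Borissova, B.~Dittrich, D.~Qu and M.~Schiffer, ``Spikes and spines in 4D Lorentzian simplicial quantum gravity,'' arXiv:2407.13601.
\bibitem{IKS22} Y.~Ito, D.~Kadoh and Y.~Sato, ``Tensor network approach to 2d Lorentzian quantum Regge calculus,'' Phys.\ Rev.\ D \textbf{106} (2022) 106004, arXiv:2208.01571.
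\bibitem{IKS25} Y.~Ito, D.~Kadoh and Y.~Sato, ``Pinched geometries in 2D Lorentzian quantum Regge calculus,'' arXiv:2510.22596.
\bibitem{R70} D.~Ruelle, ``Superstable interactions in classical statistical mechanics,'' Commun.\ Math.\ Phys.\ \textbf{18} (1970) 127.
\bibitem{R76} D.~Ruelle, ``Probability estimates for continuous spin systems,'' Commun.\ Math.\ Phys.\ \textbf{50} (1976) 189.
\bibitem{LP} J.~L.~Lebowitz and E.~Presutti, ``Statistical mechanics of systems of unbounded spins,'' Commun.\ Math.\ Phys.\ \textbf{50} (1976) 195.
\bibitem{PV} C.~Panagiotis and W.~Veitch, ``Regularity of Gibbs measures for unbounded spin systems on general graphs,'' arXiv:2603.26319.
\end{thebibliography}

\end{document}
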